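\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\row}{\mathrm{row}}

\title{The approximation threshold of $(k,\ell)$-median clustering and the limits of dimension reduction under Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $(k,\ell)$-median clustering, $n$ time series with $m$ values each are to be represented by $k$ time series with $\ell$ values each, at minimum total Fr\'echet distance. For the discrete Fr\'echet distance and constant $\ell$, Driemel, H\"ockendorff, Psarros and Sohler recently found an approximation scheme that works for every $k$. We prove that the original version of the problem, which uses the continuous Fr\'echet distance, has no such scheme unless $\mathrm P=\mathrm{NP}$, already for $\ell=8$. In fact, for every $\eps>0$ it is NP-hard to approximate within $1+2/e-\eps$, even when both $\ell$ and $m$ are constants. This is tight: we reduce the problem to metric $k$-median, for which a recent preprint achieves the factor $1+2/e+\eps$.

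The scheme for the discrete distance replaces each input by a time series of length independent of $m$ that has the same distance, up to a factor $1\pm\eps$, to all time series of length $\ell$. We extend this dimension reduction to curves in $\RR^d$ and show that the optimal length is $2^{(1/\eps)^{\Theta(d\ell)}}$. In particular, doubly exponential length is necessary even on the real line.
\end{abstract}

\section{Introduction}

A common way to summarize a large collection of time series is to choose a few representatives and assign each series to the nearest one. Two recordings of the same process are rarely synchronized, so the distance measure should be allowed to stretch time. The Fr\'echet distance does this: it is the largest deviation between two series under the best order-preserving alignment. The continuous version aligns the piecewise linear interpolations, and the discrete version aligns only the measured values.

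Driemel, Krivo\v sija and Sohler \cite{DKS16} formalized this task as the $(k,\ell)$-median problem under the continuous Fr\'echet distance. There are $k$ representatives, and each may have only $\ell$ vertices, which keeps it from reproducing noise. They gave a near-linear time $(1+\eps)$-approximation for constant $k$, $\ell$ and $\eps$. For almost a decade, all approximation schemes for either version needed time exponential in $k$.

Driemel, H\"ockendorff, Psarros and Sohler \cite{DHPS25} removed this dependence for the discrete version. Their tool is a dimension reduction, which shortens each input to a length that depends only on $\ell$ and $\eps$. They ask whether it extends to curves in $\RR^d$ and how large this length is. Their result also raises a more basic question: is there an approximation scheme for the original, continuous problem when $\ell$ is constant and $k$ is arbitrary?

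Our main result is that there is none unless $\mathrm P=\mathrm{NP}$. Real-valued time series of constant complexity are as hard to cluster approximately as arbitrary metric spaces, and the threshold is $1+2/e$. We also answer both questions on dimension reduction, with matching upper and lower bounds in every dimension.

\subsection{Related work}

The continuous $(k,\ell)$-median problem is NP-hard to solve exactly for $\ell\ge2$ \cite{DKS16}. For constant $k$ and $\ell$ it has approximation schemes in higher dimensions, by Buchin, Driemel and Rohde \cite{BDR23} with centers of complexity $2\ell-2$, and by Cheng and Huang \cite{CH23}. We know of no earlier hardness of approximation for the median objective with constant $\ell$.

For the discrete distance, schemes for constant $k$ appear in \cite{BDS20,NT20}. The scheme of \cite{DHPS25} was extended to constant $d$ by Driemel, H\"ockendorff, Psarros, Sohler and Yue \cite{DHPSY26}, who use only that the centers form a doubling space. For $d=1$ they also bound the target length of the dimension reduction by $2^{O(\ell/\eps)^{2\ell+2}}$. If the summary of a curve may be a data structure instead of a curve, size $O(1/\eps)^{d\ell}\log(1/\eps)$ is enough \cite{FF23}. Our lower bound separates the two kinds of summary by an exponential.

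The $(k,\ell)$-center problem minimizes the largest distance. Buchin et al.\ \cite{BDG19} approximate it within a factor $3$ whenever optimal simplifications are computable. For $k=1$ and unbounded $\ell$ they prove hardness factors between $1.5$ and about $2.598$, depending on the variant.

Metric $k$-median with a given list of candidate centers is NP-hard to approximate below $1+2/e$. This follows from Feige's theorem on maximum coverage \cite{Fei98} by a reduction with distances $1$ and $3$ \cite{GK99,JMS02}. Cohen-Addad et al.\ \cite{CGLSS25} achieve the factor $2+\eps$, and a preprint by OpenAI \cite{Ope26} achieves $1+2/e+\eps$. Without a candidate list, a reduction must also control centers that it did not intend. Cohen-Addad, Karthik and Lee \cite{CKL21,CKL22} study this difficulty in high-dimensional normed spaces, where centers have many degrees of freedom.

Our basic gadget, a small zigzag on a long edge, has precedents. In \cite{DKS16}, $\ell_\infty$ is embedded into time series, and the doubling dimension is shown to be unbounded even at bounded complexity. Related gadgets give fine-grained lower bounds in \cite{BOS19,BDNP22}.

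\section{Technical Overview}

\begin{theorem}[Informal version of Theorems \ref{thm:hard} and \ref{thm:threshold}]
For every $\eps>0$ there are constants $\ell$ and $m$ such that $(k,\ell)$-median for time series of complexity $m$ under the continuous Fr\'echet distance is NP-hard to approximate within $1+2/e-\eps$. For every constant $\ell$, the algorithm of \cite{Ope26} yields the factor $1+2/e+\eps$ in polynomial time.
\end{theorem}

\subsection{High level approach}

Consider a rising line with $N$ marked sites. A center with $2s+2$ vertices can zigzag at any $s$ sites, however large $N$ is. We build inputs that demand zigzags at a set $A$ of sites. Such an input has distance $1$ to a suitable center that meets the demand, and distance at least $3$ to every center that does not. Clustering thus becomes a containment problem: choose $k$ sets of $s$ sites so that as many demands as possible are contained in one of them.

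Unlike in maximum coverage, \emph{every} set of $s$ sites may be chosen. We enforce a prescribed set system $\cS$ in two steps. First, we encode each element by a set of sites and tune the overlaps by inclusion--exclusion. The members of $\cS$ then need at least one site fewer than any other set of equally many elements. Second, we take a $t$-fold product with a common budget of sites. A center that deviates from $\cS$ in $J$ coordinates serves a number of inputs that decays exponentially in $J$. Hence there is a coordinate in which the deviating centers are negligible, and there Feige's bound applies. Neither step loses more than $\eps$, and all sizes remain constant.

\subsection{Dimension reduction}

\begin{theorem}[Informal version of Theorem \ref{thm:dim}]
Every curve in $\RR^d$ can be replaced by a curve of complexity $2^{(1/\eps)^{O(d\ell)}}$ that preserves, up to a factor $1\pm\eps$, the discrete Fr\'echet distance to all curves of complexity $\ell$. For every $d\ge1$, some curves need complexity $2^{(1/\eps)^{\Omega(d\ell)}}$.
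\end{theorem}

The upper bound is a pumping argument. For the lower bound we write down all values of a binary counter and label each bit with its address. This device goes back to lower bounds for regular expressions \cite{MS72}. A short query can name one of $(1/\eps)^{\Omega(d\ell)}$ addresses and detect a counting error there, so every replacement has to count as well.

The replacement may use arbitrary real values, so we must prove that it can be parsed at all. This is hardest on the line, where a query vertex imposes only a one-sided constraint. We double every maximum and every minimum of the input, which lets one-sided constraints exclude intermediate oscillations.

\subsection{Additional results}

Section \ref{sec:more} shows that $\ell=8$ suffices for APX-hardness, and that the factor $3$ for $(k,\ell)$-center is optimal. It also treats constant $k$ and unbounded $\ell$ under the Small-Set Expansion Hypothesis (SSEH). The approximation thresholds for $(k,\ell)$-median of time series are then as follows.

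\begin{center}
\begin{tabular}{l|c|c}
 & discrete & continuous\\ \hline
$k$ and $\ell$ constant & $1$ \cite{BDS20,NT20} & $1$ \cite{DKS16}\\
$\ell$ constant & $1$ \cite{DHPS25} & $1+2/e$ as $\ell\to\infty$ (Theorem \ref{thm:threshold})\\
$k$ constant, under SSEH & $3$ (Theorem \ref{thm:sse}) & $3$ (Theorem \ref{thm:sse})
\end{tabular}
\end{center}

\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$. A \emph{curve} of complexity $m$ is a sequence $x=(x_1,\dots,x_m)$ of vertices in Euclidean space $\RR^d$. For $d=1$ it is a \emph{time series}. A \emph{traversal} of two sequences of lengths $m$ and $\ell$ is a path from $(1,1)$ to $(m,\ell)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$.

\begin{definition}
The \emph{discrete Fr\'echet distance} $d_{dF}(x,y)$ is the minimum, over all traversals, of the largest value $\|x_i-y_j\|$ at a pair $(i,j)$ of the traversal. For the \emph{continuous Fr\'echet distance}, view $x$ and $y$ as piecewise linear maps on $[0,1]$ and put
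\[
d_F(x,y)=\inf_{f,g}\ \max_{t\in[0,1]}\|x(f(t))-y(g(t))\|,
\]
where $f,g:[0,1]\to[0,1]$ are continuous nondecreasing surjections.
\end{definition}

Both distances satisfy the triangle inequality, and neither changes when a vertex is repeated. Subdividing an edge does not change $d_F$. We write $\dist$ in statements that hold for both.

\subsection{The clustering problem}

\begin{problem}[$(k,\ell)$-median]
Given a multiset $P$ of $n$ curves with rational coordinates and integers $k,\ell$, find a set $C$ of at most $k$ curves of complexity at most $\ell$ with minimum cost $\sum_{x\in P}\min_{c\in C}\dist(x,c)$.
\end{problem}

We denote the minimum cost by $\OPT$. Replacing the sum by a maximum gives $(k,\ell)$-center. If the input lies on a line, projecting the centers onto that line increases no distance. Hardness for $d=1$ therefore implies hardness for every $d$. An \emph{optimal simplification} of $x$ is a curve of complexity at most $\ell$ closest to $x$, and its distance to $x$ is the \emph{simplification error}.

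\subsection{Known results}

A \emph{label cover} instance is a bipartite graph $(V,W,E)$ with alphabets $\Sigma_V,\Sigma_W$ and a map $\pi_{vw}:\Sigma_V\to\Sigma_W$ for each edge. A labeling satisfies the edge $vw$ if $\pi_{vw}$ maps the label of $v$ to the label of $w$. Parallel repetition of the clause--variable game for 3SAT-5 gives the following.

\begin{theorem}[\cite{Fei98,Raz98}]\label{thm:lc}
For every $\gamma_0>0$ and every integer $T$, it is NP-hard to distinguish satisfiable label cover instances from those in which no labeling satisfies more than a $\gamma_0$ fraction of the edges. This holds for biregular graphs whose degrees and alphabet sizes are constants depending on $\gamma_0$ and $T$, with degree at least $T$ in $W$.
\end{theorem}

The next two results are used only for the algorithmic half of Theorem \ref{thm:threshold}.

\begin{theorem}[\cite{BCDH,BPR06}]\label{thm:alg}
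Fix $d$ and $\ell$. Given a curve $x$ and $r>0$, one can compute in polynomial time a set of constant-degree polynomials in the $d\ell$ coordinates of a curve $c$, whose signs determine whether $d_F(x,c)\le r$. For any collection of such polynomials, one can compute in polynomial time a point for each realizable sign vector. An optimal simplification under $d_F$ is also computable in polynomial time.
\end{theorem}

\begin{theorem}[\cite{Ope26}]\label{thm:metric}
For every fixed $\eps>0$, $k$-median in finite rational metrics with specified candidate centers has a deterministic polynomial-time $(1+2/e+\eps)$-approximation.
\end{theorem}

\section{Encoding set systems as time series}

\subsection{Zigzags}

We call the elements of $[N]$ \emph{sites}. For $a\in[0,3]^N$, the \emph{block} of site $j$ is the pair $(12j+a_j,\,12j-a_j)$. We define a time series $Z(a)$ and a \emph{budget} $s$ for each distance.
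\begin{itemize}
\item For $d_F$, the series $Z(a)$ consists of $0$, the blocks with $a_j>0$ in increasing order of $j$, and $12(N+1)$. The budget is $s=\lfloor\ell/2\rfloor-1$.
\item For $d_{dF}$, it consists of all blocks in order, where a block with $a_j=0$ is written as one vertex. The budget is $s=\ell-N$.
\end{itemize}
We assume $s\ge0$. In both cases $Z(a)$ has complexity at most $\ell$ if $a$ has at most $s$ nonzero entries. Only for $d_F$ is the budget independent of $N$.

\begin{lemma}\label{lem:zigzag}
\begin{enumerate}
\item[(a)] For all $a,b\in[0,3]^N$ we have $\dist(Z(a),Z(b))\le\|a-b\|_\infty$.
\item[(b)] For every time series $c$ of complexity at most $\ell$, one can compute in polynomial time a set $R(c)$ of at most $s$ sites such that $\dist(Z(a),c)\ge a_j$ for all $a\in[0,3]^N$ and all $j\notin R(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write every block with $a_j=0$ or $b_j=0$ explicitly as $(12j,12j)$. This only subdivides edges and repeats vertices. Now match the two series vertex by vertex.

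(b) Consider $d_F$ first. After deleting redundant vertices, the edges of $c$ alternately rise and fall. Let $R$ be the set of sites $i$ such that $12i$ lies on a falling edge. Put $R(c)=R$ if $|R|\le s$, and $R(c)=\emptyset$ otherwise. Suppose that $d_F(Z(a),c)<a_j$. We must show that $j\in R$ and $|R|\le s$.

Fix an alignment with all distances below $a_j\le3$. The point of $c$ aligned with the vertex $12j+a_j$ is above $12j$, and the later point aligned with $12j-a_j$ is below $12j$. Hence $j\in R$.

No point of $Z(a)$ is more than $6$ below an earlier point. So every falling edge of $c$ is shorter than $12$ and contributes at most one site to $R$. Since $c$ starts below $3$ and ends above $12N+9$, a contributing edge is neither the first nor the last edge. Thus $c$ has at least $2|R|+1$ edges, which gives $|R|\le s$.

For $d_{dF}$, let $R$ be the set of sites $i$ whose window $(12i-6,12i+6)$ contains at least two vertices of $c$, and define $R(c)$ as before. Suppose that $d_{dF}(Z(a),c)<a_j$. Each of the $N$ disjoint windows then contains a vertex of $c$, so $|R|\le\ell-N=s$. The two vertices of block $j$ are matched to vertices in its window on different sides of $12j$, so $j\in R$.
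\end{proof}

For $A\subseteq H\subseteq[N]$, let $x(A,H)=Z(a)$, where $a$ is $3$ on $A$, $1$ on $H\setminus A$, and $0$ elsewhere. We call $A$ the \emph{demand} of this series. For $R\subseteq[N]$, let $c_R=Z(b)$, where $b$ is $2$ on $R$ and $0$ elsewhere.

\begin{corollary}\label{cor:contain}
Let $x=x(A,H)$ with $|H|>s$.
\begin{enumerate}
\item[(a)] If $A\subseteq R\subseteq H$ and $|R|\le s$, then $c_R$ has complexity at most $\ell$ and $\dist(x,c_R)\le1$.
\item[(b)] Every $c$ of complexity at most $\ell$ satisfies $\dist(x,c)\ge1$. If $A\not\subseteq R(c)$, then $\dist(x,c)\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the two vectors differ by at most $1$ in each entry. For (b), apply Lemma \ref{lem:zigzag}(b) to a site of $H\setminus R(c)$ and to a site of $A\setminus R(c)$, respectively.
\end{proof}

\subsection{Making prescribed sets the cheapest}

A \emph{$(B,Q)$-system} is a nonempty family $\cS$ of $B$-element subsets of a finite universe $U$, such that each element lies in at most $Q$ of them. Given sets $\sigma(u)$ for $u\in U$, we write $\sigma(X)=\bigcup_{u\in X}\sigma(u)$.

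\begin{lemma}\label{lem:code}
For all $B\ge3$ and $Q\ge1$ there are integers $D,s_0$ and a number $\beta>0$ with the following property. For every $(B,Q)$-system $\cS$ one can compute in polynomial time distinct $D$-element sets $\sigma(u)$, $u\in U$, such that $|\sigma(S)|=s_0$ for all $S\in\cS$, and
\begin{equation}\label{eq:code}
|X|\le B\exp\bigl(\beta\,(|\sigma(X)|-s_0-\mathbf 1_{X\notin\cS})\bigr)\qquad\text{for all }X\subseteq U.
\end{equation}
\end{lemma}

\begin{proof}
Call $K\subseteq U$ a \emph{clique} if $2\le|K|\le B$ and any two elements of $K$ lie in a common member of $\cS$. Each element is in at most $2^{BQ}$ cliques. Let $M=2^{BQ+2}$. For a clique $K$ define
\[
I(K)=\begin{cases}M^{B-|K|}&\text{if }|K|<B,\\ 1+(-1)^B\,\mathbf 1_{K\in\cS}&\text{if }|K|=B.\end{cases}
\]
Put $I(K)=0$ for all other sets with at least two elements.

We first realize these numbers as intersection sizes. Process the cliques in order of decreasing size. For a clique $K$, create
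\[
w_K=I(K)-\sum_{\text{cliques }K'\supsetneq K}w_{K'}
\]
new points and add them to $\sigma(u)$ for all $u\in K$. By induction $0\le w_K\le I(K)$. Indeed, this is clear for $|K|=B$, and for $|K|<B$ the subtracted sum is at most $2^{BQ}\cdot2M^{B-|K|-1}\le I(K)$. Each $\sigma(u)$ now has at most $C=2^{BQ}M^B$ points. Fill it up to size $D$ with private points, where $D>C$ is chosen below. Then $|\bigcap_{u\in K}\sigma(u)|=I(K)$ whenever $|K|\ge2$.

Define the \emph{saving} of $X$ as $h(X)=D|X|-|\sigma(X)|$. We have $0\le h(X)\le C|X|$, and inclusion--exclusion gives
\[
h(X)=\sum_{K\subseteq X,\ |K|\ge2}(-1)^{|K|}I(K).
\]
Let $h_0=\sum_{i=2}^B(-1)^i\binom BiM^{B-i}$. A clique $X$ of size $B$ has $h(X)=h_0+\mathbf 1_{X\in\cS}$. Any other set $X$ of size $B$ contains a pair that is not a clique. Since $M\ge3\cdot2^B$, it satisfies
\[
h(X)\le\Bigl(\tbinom B2-1\Bigr)M^{B-2}+2^{B+1}M^{B-3}\le\tbinom B2M^{B-2}-2^BM^{B-3}\le h_0.
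\]
Thus the members of $\cS$ have saving $h_1=h_0+1\ge0$, and all other sets of size $B$ have saving at most $h_1-1$.

Put $s_0=DB-h_1$ and $\beta=1/(DB)$. Inequality \eqref{eq:code} now holds for $|X|=B$, and it is trivial for $X=\emptyset$. For any other $X$, let $\tau=|X|/B$. The function $(\tau-1-\ln\tau)/\tau$ is positive on $\{1/B,2/B,\dots\}\setminus\{1\}$ and tends to $1$. So on this set it is at least some $\kappa=\kappa(B)\in(0,1]$. Choose $D=\lceil(C+1)/\kappa\rceil$. Then
\[
\ln\tau-\beta(|\sigma(X)|-s_0)=\ln\tau-\tau+1+\frac{h(X)-h_1}{DB}\le-\kappa\tau+\frac{C\tau}D\le-\frac\tau D\le-\beta,
\]
which is \eqref{eq:code}.
\end{proof}

\section{The Approximation Threshold for $(k,\ell)$-Median}

\subsection{Maximum Coverage with Bounded Sets}

We need Feige's theorem \cite{Fei98} with constant set sizes and frequencies, and with a bound for any number of chosen sets. The construction and analysis are Feige's. We reproduce them to verify these properties.

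\begin{lemma}\label{lem:feige}
For every $\gamma\in(0,1)$ there are $B\ge3$ and $Q$ such that, for a $(B,Q)$-system with $|U|=k_0B$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] Some $k_0$ members of $\cS$ cover $U$.
\item[No:] For every $j\ge0$, any $j$ members cover at most $\bigl(1-\frac2e+\frac j{ek_0}+\gamma\bigr)|U|$ elements.
\end{description}
\end{lemma}

\begin{proof}
Choose $T\ge3$ with $(1-1/T)^{T\theta}\ge e^{-\theta}-\gamma/3$ for all $\theta\in[0,2]$. Put $g=6T/\gamma$ and $\gamma_0=\gamma/(3T^2g^2)$, and take an instance from Theorem \ref{thm:lc}.

The elements of $U$ are the tuples $(w,v_1,\dots,v_T,\xi)$, where $v_1,\dots,v_T$ are distinct neighbors of $w\in W$ and $\xi$ is a map $\Sigma_W\to[T]$. For $v\in V$ and $a\in\Sigma_V$, the set $S_{v,a}$ contains this element if $v=v_i$ for $i=\xi(\pi_{vw}(a))$. In a uniformly random element, each $v_i$ is uniform in $V$. Hence $S_{v,a}$ contains exactly a $1/|V|$ fraction of $U$, and we put $k_0=|V|$. Set sizes and frequencies are bounded in terms of $T$, the degrees and the alphabet sizes, and $B\ge T$. Given a satisfying labeling $a(\cdot)$, the sets $S_{v,a(v)}$ cover $U$.

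Now suppose that at most a $\gamma_0$ fraction of the edges can be satisfied. Choose $j=\theta k_0$ sets. The claim is trivial for $\theta>2$, so let $\theta\le2$. Let $L_v$ contain the labels $a$ for which $S_{v,a}$ is chosen. For a random tuple $(w,v_1,\dots,v_T)$ put $P_i=\pi_{v_iw}(L_{v_i})$.

Let $p$ be the probability that $|L_{v_1}|,|L_{v_2}|\le g$ and $P_1\cap P_2\ne\emptyset$. Give each $v$ a random label from $L_v$, or any label if $L_v$ is empty. Give each $w$ the projected label of a random neighbor. This satisfies at least a $p/(2g^2)$ fraction of the edges in expectation, so $p\le2g^2\gamma_0$. Also $\Pr[|L_{v_i}|>g]\le2/g$. The sets $P_i$ are therefore pairwise disjoint, except with probability at most $2T/g+T^2g^2\gamma_0=2\gamma/3$.

When they are disjoint, the fraction of maps $\xi$ that give an uncovered element is at least $(1-1/T)^{\sum_i|L_{v_i}|}$. By Jensen's inequality, the uncovered fraction of $U$ is at least
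\[
(1-1/T)^{T\theta}-2\gamma/3\ge e^{-\theta}-\gamma\ge(2-\theta)/e-\gamma.\qedhere
\]
\end{proof}

\subsection{Computing Candidate Centers}

\begin{lemma}\label{lem:candidates}
Fix $d$, $\ell$ and $\eps>0$. A polynomial-time $\alpha$-approximation for metric $k$-median with specified candidate centers gives a polynomial-time $(1+5\eps)\alpha$-approximation for $(k,\ell)$-median under $d_F$.
\end{lemma}

\begin{proof}
The case $\OPT=0$ can be recognized and solved by deleting redundant vertices and comparing the resulting curves. Let $\OPT>0$ and fix an optimal clustering. Let $\Lambda_0$ be the largest number among the simplification errors of the inputs and the distances between inputs in a common cluster. Then $\Lambda_0\le\OPT$. Serving each cluster by an optimal simplification of one of its members shows $\OPT\le2n\Lambda_0$. There are $O(n^2)$ possibilities for $\Lambda_0$, computable by \cite{AG95} and Theorem \ref{thm:alg}. By trying all of them we may assume that we know a rational $\Lambda$ with $\Lambda\le\OPT\le4n\Lambda$.

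Let $r_0=\eps\Lambda/n$. Collect the polynomials of Theorem \ref{thm:alg} for all inputs and all positive multiples $r\le4n\Lambda+r_0$ of $r_0$. Compute one curve for each realizable sign vector. The curve that has the sign vector of an optimal center serves each member of its cluster at extra cost at most $r_0$. Move each vertex by at most $r_0$ to a rational point, and use the resulting curves as candidates.

For any two of the inputs and candidates, choose a rational distance that exceeds $d_F$ by between $2r_0$ and $3r_0$. These distances form a metric that dominates $d_F$. Its optimal $k$-median cost is at most $\OPT+5nr_0\le(1+5\eps)\OPT$.
\end{proof}

\subsection{Putting Everything Together}

\begin{theorem}\label{thm:hard}
For every $\eps\in(0,1)$ and every sufficiently large constant $\ell$ there is a constant $m$ such that the following is NP-hard. Given $k$ and $n$ distinct integer time series of complexity $m$, distinguish whether their $(k,\ell)$-median cost under $d_F$ satisfies $\OPT\le n$ or $\OPT\ge(1+2/e-\eps)n$.
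\end{theorem}

\begin{proof}
Take a system from Lemma \ref{lem:feige} with $\gamma=\eps/4$ and apply Lemma \ref{lem:code} to it. Put $t=\lceil1/(\beta\gamma)\rceil$. Let $\ell$ be large enough that the budget $s=\lfloor\ell/2\rfloor-1$ is at least $ts_0$.

The sites are the elements of $[t]\times\sigma(U)$ and of two further disjoint sets $A_0,H_0$ with $|A_0|=s-ts_0$ and $|H_0|=s+1$. We number them arbitrarily. For each $\mathbf u=(u_1,\dots,u_t)\in U^t$ we create the input $x(A_{\mathbf u},H_{\mathbf u})$, where
\[
A_{\mathbf u}=A_0\cup\bigcup_{i\in[t]}\{i\}\times\sigma(u_i),\qquad
H_{\mathbf u}=H_0\cup A_{\mathbf u}\cup\bigcup_{i\in[t]}\ \bigcup_{S\in\cS:\,u_i\in S}\{i\}\times\sigma(S).
\]
The size of $H_{\mathbf u}$ is bounded by a constant, and hence so is the complexity of the inputs. Put $k=k_0^t$, so that $n=|U|^t=kB^t$. The construction takes polynomial time.

\emph{Yes case.} For each $t$-tuple $(S_1,\dots,S_t)$ of sets from the cover, use the center $c_R$ with $R=A_0\cup\bigcup_i\{i\}\times\sigma(S_i)$. Here $|R|=s$. For every $\mathbf u$, one of these $k$ tuples has $u_i\in S_i$ for all $i$, and then $A_{\mathbf u}\subseteq R\subseteq H_{\mathbf u}$. Corollary \ref{cor:contain}(a) gives $\OPT\le n$.

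\emph{No case.} Consider any $k$ centers of complexity at most $\ell$. Say that a center $c$ \emph{covers} $\mathbf u$ if $A_{\mathbf u}\subseteq R(c)$, and ignore the centers that cover nothing. For each remaining center define
\[
X_i(c)=\{u\in U:\{i\}\times\sigma(u)\subseteq R(c)\}.
\]
Then $c$ covers exactly $X_1(c)\times\dots\times X_t(c)$. Since $A_0\subseteq R(c)$, we have $\sum_i|\sigma(X_i(c))|\le ts_0$. Say that $c$ \emph{deviates} at $i$ if $X_i(c)\notin\cS$, and let $J(c)$ be the number of such $i$. Multiplying \eqref{eq:code} over all coordinates gives
\begin{equation}\label{eq:product}
\prod_{i\in[t]}|X_i(c)|\le B^te^{-\beta J(c)}.
\end{equation}
For a uniformly random $i\in[t]$, the expected number of tuples covered by centers that deviate at $i$ is thus at most
\[
\sum_c\frac{J(c)}t\,B^te^{-\beta J(c)}\le\frac{kB^t}{\beta t}\le\gamma n.
\]
Fix an $i$ for which this number is at most $\gamma n$.

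Partition $U^t$ into $|U|^{t-1}$ \emph{lines} by fixing all coordinates except the $i$th. Consider a center that does not deviate at $i$. On each line it covers either nothing or a member of $\cS$, and by \eqref{eq:product} the latter happens on at most $B^{t-1}$ lines. So a line meets on average at most $kB^{t-1}/|U|^{t-1}=k_0$ such centers. The bound in Lemma \ref{lem:feige} is affine and increasing in $j$. Averaging it over the lines shows that these centers cover at most $(1-1/e+\gamma)n$ tuples.

At least $(1/e-2\gamma)n$ tuples remain uncovered. By Corollary \ref{cor:contain}(b), their inputs cost at least $3$ each, and all others cost at least $1$. The total is at least $(1+2/e-4\gamma)n$.
\end{proof}

For the sum of squared distances, the same instances give the hardness factor $1+8/e-\eps$.

\begin{theorem}\label{thm:threshold}
Let $\alpha(\ell,d)$ be the infimum of the approximation factors achievable in polynomial time for $(k,\ell)$-median under $d_F$ in $\RR^d$, where $k$ is part of the input. Then $\alpha(\ell,d)\le1+2/e$. If $\mathrm P\ne\mathrm{NP}$, then $\lim_{\ell\to\infty}\alpha(\ell,d)=1+2/e$ for every $d\ge1$.
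\end{theorem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:candidates} and Theorem \ref{thm:metric}. The lower bound is Theorem \ref{thm:hard}.
\end{proof}

\section{Dimension reduction}

A curve $z$ in $\RR^d$ is an \emph{$(\eps,\ell)$-substitute} for a curve $x$ in $\RR^d$ if
\[
|d_{dF}(z,y)-d_{dF}(x,y)|\le\eps\,d_{dF}(x,y)
\]
for every curve $y$ of complexity at most $\ell$. Let $d_0(\eps,\ell,d)$ be the least number such that every curve has a substitute of at most this complexity.

\begin{theorem}\label{thm:dim}
There are absolute constants $c_1,c_2,\eps_0>0$ such that for all $d\ge1$, $\ell\ge204$ and $0<\eps\le\eps_0$,
\[
2^{(1/\eps)^{c_1d\ell}}\le d_0(\eps,\ell,d)\le2^{(1/\eps)^{c_2d\ell}}.
\]
The upper bound holds for all $\ell\ge1$ and $\eps\le1/2$. For a curve of complexity $m$ it is attained by a subsequence, which can be computed in time $(1/\eps)^{O(d\ell)}\cdot\tilde O(m)$.
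\end{theorem}

Under $d_F$ there is no such reduction, even for $\ell=4$. The series $Z(1,\dots,1)$ has $2N+2$ vertices and is within distance $1$ of every $c_{\{j\}}$. By Lemma \ref{lem:zigzag}(b), every time series at distance less than $2$ from all $c_{\{j\}}$ has at least $2N+2$ vertices.

\subsection{Algorithm}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:dim}]
By repeating vertices, assume that all short curves have complexity exactly $\ell$. In near-linear time, compute such a curve $\tilde x$ for which $\Delta=d_{dF}(x,\tilde x)$ is at most twice the simplification error \cite{FF23}. If $\Delta=0$, it suffices to delete repeated vertices. Otherwise put $\mu=\eps\Delta/6$.

Call $y$ \emph{near} if $d_{dF}(x,y)\le3\Delta/\eps$. We discretize the near curves as in \cite{FFK23}. For a near $y$ there are $i_1\le\dots\le i_\ell$ with $\|y_j-\tilde x_{i_j}\|\le4\Delta/\eps$ for all $j$. There are at most $4^\ell$ such index sequences, and each of these balls is covered within distance $\mu$ by $O(1/\eps^2)^d$ grid points. We obtain a set $Y$ of $(1/\eps)^{O(d\ell)}$ curves such that every near curve is within distance $\mu$ of one of them. Add $\tilde x$ to $Y$.

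For $y\in Y$ let $D_y(i,j)$ be the discrete Fr\'echet distance between $(x_1,\dots,x_i)$ and $(y_1,\dots,y_j)$. Let $K=\lceil18/\eps^2\rceil+2$. The \emph{state} of the prefix $(x_1,\dots,x_i)$ is the list of the numbers $\min\{K,\lceil D_y(i,j)/\mu\rceil\}$ for $y\in Y$ and $j\in[\ell]$. The standard recurrence
\[
D_y(i,j)=\max\bigl\{\|x_i-y_j\|,\ \min\{D_y(i-1,j),D_y(i,j-1),D_y(i-1,j-1)\}\bigr\}
\]
commutes with nondecreasing maps. So each state is determined by the previous state and the new vertex.

Compute all $m$ states and start at $i=1$. Output $x_i$, and find the last index $i'$ with the same state as $i$. Stop if $i'=m$, and otherwise continue with $i=i'+1$. The output $z$ has the same final state as $x$. Its prefixes have distinct states, so its complexity is at most $(K+1)^{\ell|Y|}$. Storing the states in a trie gives the claimed running time.

Let $y$ be near, and let $y'\in Y$ be within distance $\mu$ of it. Then $d_{dF}(x,y')\le(K-1)\mu$, so equality of the final states gives $|d_{dF}(z,y')-d_{dF}(x,y')|\le\mu$. The error for $y$ is at most $3\mu=\eps\Delta/2\le\eps\,d_{dF}(x,y)$. In the same way $d_{dF}(z,\tilde x)\le\Delta+\mu$. If $y$ is not near, the error is therefore at most $d_{dF}(x,z)\le3\Delta<\eps\,d_{dF}(x,y)$.
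\end{proof}

\subsection{A word that cannot be shortened}

Let $q\ge2$, $t\ge1$ and $\Sigma=\{0,\dots,q-1,\$,\#\}$. A \emph{pattern} is a string of letters and wildcards $*$ and $\circ$ in which no two wildcards are adjacent. A word \emph{matches} the pattern if it is obtained by replacing each $*$ by any word and each $\circ$ by any word without $\#$. The replacements may be empty.

\begin{lemma}\label{lem:counter}
Let $L=4t+13$. There is a word $W$ over $\Sigma$ with the following property. If $W'$ is a nonempty word, and $W$ matches every pattern of length at most $L$ that $W'$ matches, then $|W'|\ge2^{q^t}$.
\end{lemma}

\begin{proof}
Put $b=q^t$. A \emph{cell} consists of $\$$, an address $j\in\{0,\dots,b-1\}$ written with $t$ digits, and one bit. For $0\le i<2^b$, let $\row(i)$ consist of the cells with addresses $0,\dots,b-1$, where cell $j$ holds the coefficient of $2^j$ in $i$. Define
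\[
W=\#\,\row(0)\,\#\,\row(1)\,\#\cdots\#\,\row(2^b-1)\,\#.
\]
If $|W'|\le L$, then $W'$ is itself an admissible pattern, so $W'=W$ and we are done. Otherwise, the pattern formed by its first $t+3$ letters and $*$ shows that $W'$ starts with $\#$ and a cell of address $0$.

We parse $W'$ from left to right into \emph{items}, where an item is a cell or the letter $\#$. Every occurrence of an item in $W$ is one of the items from which $W$ was built, since it starts with $\$$ or $\#$. Let $C$ be the last parsed item and $Y$ the rest of $W'$.
\begin{itemize}
\item If $Y$ has a prefix $Y'$ of length $t+2$, the pattern $*\,CY'*$ shows that $Y$ starts with an item that follows $C$ somewhere in $W$.
\item Otherwise, the pattern $*\,CY$ shows that $W$ ends with $CY$. So either $C=\#$ and $Y$ is empty, or $C$ has address $b-1$ and $Y=\#$.
\end{itemize}
It follows that $W'=\#\,\row(i_0)\,\#\cdots\#\,\row(i_p)\,\#$ for some $i_0,\dots,i_p$.

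The patterns $\#\circ C\,*$, for the cells $C$ of the first row, give $i_0=0$. The patterns $*\,C\circ\#$, for the cells of the last row, give $i_p=2^b-1$. Now let $C_1C_2$ be two adjacent cells of a row, and let $C_1'C_2'$ be the cells with the same addresses in the next row. The pattern
\[
*\,C_1C_2\circ\#\circ C_1'C_2'\,*
\]
has length $L$, so these four cells also occur in two consecutive rows of $W$. Hence, from each row of $W'$ to the next, bit $0$ flips, and bit $j+1$ flips exactly when bit $j$ changes from $1$ to $0$. This means $i_{h+1}\equiv i_h+1\pmod{2^b}$ for all $h<p$. So $W'$ has at least $2^b$ rows.
\end{proof}

To translate patterns into curves, we use \emph{tests}. A test is a sequence $(I_1)\cdots(I_p)$ of subsets of $\RR^d$. A curve $x$ \emph{passes} it if some traversal has $x_i\in I_j$ at all its pairs $(i,j)$. Each $I_j$ then receives a nonempty range of consecutive vertices, and successive ranges are adjacent or share one vertex. If $I_j$ is the closed ball of radius $r$ around $y_j$ for each $j$, passing means $d_{dF}(x,y)\le r$.

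\subsection{Lower bound on the line}

\begin{lemma}\label{lem:line}
If $q+6\le1/(20\eps)$ and $\ell\ge12L$, then $d_0(\eps,\ell,1)\ge2^{q^t}$.
\end{lemma}

\begin{proof}
Assign distinct \emph{small heights} in $\{3,\dots,q+4\}$ to the letters of $\Sigma$. The \emph{large heights} are $M=q+5$ and $H=M+1$. Replace each letter of $W$ by its small height followed by a large height, namely $H$ for $\#$ and $M$ for all other letters. The series $x$ starts with $(0,1,0)$ and continues with
\[
(h,1,h,0,1,0)
\]
for each height $h$ in this list. We call $(h,1,h)$ a \emph{bump}, and its two values $h$ are its \emph{tops}. Let $z$ be an $(\eps,\ell)$-substitute for $x$.

\emph{Transferring tests.} The one-vertex query $H/2$ shows that all values of $z$ lie in $[-1,H+1]$. We use tests of length at most $\ell$ that consist of half-lines $(\le a)$ and $(\ge a)$ with $a\in[-1,H+1]$. We write $(\all)$ for $(\le H+1)$. On $[-1,H+1]$, each such half-line agrees with an interval of radius $H$ that has endpoint $a$. Moreover $H/(1-\eps)\le H+0.1$. Hence, if $z$ passes a test, then $x$ passes the \emph{relaxed} test, in which each half-line is enlarged by $0.1$.

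\emph{Cutting $z$ into pieces.} The test $(\ge z_1)(\all)$ shows that the first value of $z$ is at most $0.1$. By symmetry, so is the last. A \emph{peak} is a maximal run of values above $0.2$ that contains a value of at least $2$. There is a peak, since $x$ fails the relaxation of $(\le2)$.

We claim that within a peak, all values between the first and the last value $\ge2$ are at least $0.5$. Otherwise, let $a\in(0.2,0.5)$ be their minimum. Then $z$ passes
\[
(\all)(\ge2)(\ge a)(\le a)(\ge a)(\ge2)(\all).
\]
When $x$ passes the relaxed test, the middle range consists of zeros, and so it is a single zero. On both sides of it there must be a run of nonzero values that contains a top. But every zero of $x$ is adjacent to the middle value of a triple $(0,1,0)$. This contradiction proves the claim.

Cut $z$ at its two ends and at one value $\le0.2$ between any two consecutive peaks. A \emph{piece} runs from one cut vertex to the next, including both. Its \emph{height} is its largest value.

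\emph{Reading the pieces.} For $2\le h\le H+1$ define the tests
\begin{align*}
\mathsf A(h)&=(\le0.2)(\le2)(\ge0.5)(\ge h)(\ge0.5)(\le2)(\le0.2),\\
\mathsf E(h)&=(\le0.2)(\le h)(\ge h)(\le h)(\le0.2),\\
\mathsf F(h)&=(\le0.2)(\le h)(\le0.2).
\end{align*}
By the claim, a piece of height at least $h$ passes $\mathsf A(h)$. A piece of height exactly $h$ passes $\mathsf E(h)$. A single cut vertex passes $\mathsf F(h)$, and so does any run of consecutive pieces of height at most $h$. We abbreviate $\mathsf F=\mathsf F(H+1)$.

A contiguous part of $x$ that passes one of the relaxed tests starts and ends with a zero, so it contains only whole bumps. Moreover:
\begin{itemize}
\item For $\mathsf A(h)$, it contains exactly one bump, whose height is at least $h-0.1$. Indeed, the three middle ranges form a run of nonzero values containing a top, and the other ranges contain no top.
\item For $\mathsf E(h)$, it contains a bump, and its highest bump has height within $0.1$ of $h$. Indeed, the middle range is a single top of value at least $h-0.1$. All other values, including the second top of that bump, are at most $h+0.1$.
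\item For $\mathsf F(h)$, all its bumps have height at most $h+0.1$.
\end{itemize}
When $x$ passes a concatenation of such relaxed tests, its bumps are partitioned among them in order.

The test $\mathsf F\,\mathsf E(h)\,\mathsf F$ shows that the height $h$ of each piece is within $0.1$ of a height that occurs in $x$. Label the piece with that height. Below, $\mathsf E$ denotes the test $\mathsf E(h)$ for the true height $h$ of the piece in question, and $\mathsf A=\mathsf A(M-0.1)$.

The bumps of $x$ alternate between small and large, starting with a small one and ending with a large one. The same holds for the labels of the pieces: the four possible violations are excluded by the tests $\mathsf{AF}$, $\mathsf{FE}$, $\mathsf{FEEF}$ and $\mathsf{FAAF}$. So the pieces form pairs, and their small labels spell a nonempty word $W'$. If the large label of a pair is $H$, the test $\mathsf F\,\mathsf E\,\mathsf A(H-0.1)\,\mathsf F$ shows that its letter is $\#$.

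\emph{Transferring patterns.} Suppose that $W'$ matches a pattern of length at most $L$. Replace each letter of the pattern by $\mathsf{EA}$ for the corresponding pair of pieces. Replace each $*$ by $\mathsf F$ and each $\circ$ by $\mathsf F(M+0.1)$. The resulting test has length at most $12L$, and $z$ passes it. So $x$ passes its relaxation.

Each $\mathsf E$ receives only small bumps, and hence exactly one. Thus each $\mathsf{EA}$ receives exactly the two bumps of one occurrence of its letter in $W$. Since wildcards are not adjacent, each of them receives the bumps of a contiguous subword. For $\circ$, this subword contains no $\#$, because no bump has height $H$. Hence $W$ matches the pattern. By Lemma \ref{lem:counter}, the complexity of $z$ is at least $|W'|\ge2^{q^t}$.
\end{proof}

\subsection{Lower bound in higher dimensions}

\begin{lemma}\label{lem:sphere}
If $d\ge2$, $\eps\le10^{-8}$, $q+2\le(6\eps^{1/8})^{-(d-1)}$ and $\ell\ge2L$, then $d_0(\eps,\ell,d)\ge2^{q^t}$.
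\end{lemma}

\begin{proof}
Put $\theta=\eps^{1/4}\le0.01$, and let $\mathbf e_1,\mathbf e_2$ be the first two standard basis vectors. By a volume argument, the ball of radius $1/2$ around the origin of $\mathbf e_1^\perp$ contains $q+2$ points at pairwise distance at least $3\sqrt\theta$. Lift them in direction $\mathbf e_1$ to the unit sphere. Use one as a \emph{separator} $p_{\mathrm{sep}}$ and the others as points $p_w$ for the letters $w\ne\#$. Put $p_\#=\mathbf e_2$. All these \emph{code points} have pairwise distance at least $3\sqrt\theta$. Obtain $x$ from $W$ by replacing each letter $w$ by $(p_w,p_{\mathrm{sep}})$, and let $z$ be a substitute for $x$.

We use tests of balls of radius $1+\eps$. If $z$ passes such a test of length at most $\ell$, then $x$ passes the relaxed test with radius $(1+\eps)/(1-\eps)\le\sqrt{1+7\eps}$. The query at the origin shows that the ball around the origin contains all vertices of $z$. We denote this ball by $(\all)$. The test $(\all)(I)(\all)$ shows that if a ball $I$ contains a vertex of $z$, then its relaxation contains a code point.

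For a unit vector $u$ and $\lambda\in[0,1]$, the ball $I(u,\lambda)$ around $(2-\lambda)u$ contains all points within distance $\lambda$ of $u$. For a unit vector $p$ we have
\[
\|p-(2-\lambda)u\|^2=(1-\lambda)^2+(2-\lambda)\|p-u\|^2.
\]
So $p$ lies in the relaxation of $I(u,\lambda)$ only if
\begin{equation}\label{eq:cap}
\|p-u\|^2\le2\lambda+7\eps.
\end{equation}

Let $v$ be a vertex of $z$. If $\|v\|\le1-3\theta^2$, the ball around $-3\theta^2\mathbf e_1$ contains $v$. This is impossible, because every code point has squared distance at least $1+9\eps$ from its center. So $v$ is within $3\theta^2$ of $u=v/\|v\|$. By \eqref{eq:cap} with $\lambda=3\theta^2$, some code point is within $3\theta$ of $u$, and hence within $4\theta$ of $v$. This code point is unique, and we label $v$ with it.

The ball $I_p=I(p,4\theta)$ contains all vertices labeled $p$. By \eqref{eq:cap}, its relaxation contains no code point other than $p$. The ball $I_\circ$ around $\mathbf e_1/2$ contains all vertices not labeled $p_\#$, and its relaxation does not contain $p_\#$.

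Split $z$ into maximal runs of equal labels. The tests $(I_p)(\all)$, $(\all)(I_p)$ and $(\all)(I_p)(I_{p'})(\all)$ show that the runs alternate between letters and the separator, starting with a letter and ending with the separator. They therefore spell a nonempty word $W'$.

Suppose that $W'$ matches a pattern of length at most $L$. Delete the wildcards that are replaced by the empty word. It suffices to show that $W$ matches the shorter pattern. Replace each letter $w$ by $(I_{p_w})(I_{p_{\mathrm{sep}}})$, each $*$ by $(\all)$, and each $\circ$ by $(I_\circ)$. Then $z$ passes this test, so $x$ passes its relaxation.

The two balls of a letter receive exactly the two vertices of one occurrence of that letter in $W$. These occurrences are distinct and in order. All other vertices go to the wildcards at the corresponding positions, and $I_\circ$ receives no $p_\#$. Hence $W$ matches the pattern, and Lemma \ref{lem:counter} applies.
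\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:dim}]
Take $t=\lfloor(\ell-156)/48\rfloor$, so that $12L\le\ell$ and $t\ge\ell/252$. Take the largest $q$ allowed by Lemma \ref{lem:line} if $d=1$, and by Lemma \ref{lem:sphere} otherwise. For a sufficiently small absolute constant $\eps_0$, both cases give $q\ge(1/\eps)^{d/32}\ge2$.
\end{proof}

\section{Further hardness results}\label{sec:more}

The constant $\ell$ in Theorem \ref{thm:hard} is large. A small one is enough to exclude an approximation scheme.

\begin{theorem}
For time series under $d_F$, the $(k,8)$-median problem is APX-hard, and $(k,8)$-center is NP-hard to approximate within any factor below $3$. Both statements hold under $d_{dF}$ when $\ell$ is part of the input.
\end{theorem}

\begin{proof}
Given a graph $([N],E)$ with $N\ge4$, create the input $x(\{u,v\},[N])$ for each edge $uv$. Take budget $s=3$, that is, $\ell=8$ for $d_F$ and $\ell=N+3$ for $d_{dF}$.

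Let $k=|E|/3$. By Corollary \ref{cor:contain}, the optimal radius is $1$ if $E$ can be partitioned into triangles, and it is at least $3$ otherwise. Deciding which case holds is NP-complete \cite{Hol81}.

For the median objective, we use that finding the maximum number $\nu$ of edge-disjoint triangles is APX-hard in graphs of maximum degree $5$ \cite{CR02}. Delete all edges that lie in no triangle. Each triangle shares an edge with at most $9$ others, so $|E|\le30\nu$. We try all values of $k$. For $k=\nu$ we have $\OPT\le3|E|-6\nu$.

By Corollary \ref{cor:contain}(b), the sets $R(c)$ of a $(1+\eps)$-approximate solution contain at least $3\nu-\frac32\eps|E|\ge(3-45\eps)\nu$ distinct edges. Assign each of these edges to one set that contains it. No set receives more than three, so at least $(1-45\eps)\nu$ sets receive exactly three. They form edge-disjoint triangles.
\end{proof}

For vertex sets $X,Y$ of a regular graph on $N$ vertices, let $\mu(X,Y)$ be the probability that a random oriented edge leads from $X$ to $Y$. The Small-Set Expansion Hypothesis \cite{RS10} asserts that for every $\eta>0$ there is $\delta>0$ for which the following cases are NP-hard to distinguish. In the Yes case, some set $X$ of size $\delta N$ has $\mu(X,X)\ge(1-\eta)\delta$. In the No case, every set $X$ of size $\delta N$ has $\mu(X,X)\le\eta\delta$.

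\begin{theorem}\label{thm:sse}
Fix $k\ge1$ and $\eps>0$, and let $\ell$ be part of the input. Under either distance, $(k,\ell)$-median of time series has a polynomial-time $(3+\eps)$-approximation. Under SSEH, it is NP-hard to approximate within $3-\eps$.
\end{theorem}

\begin{proof}
The algorithm is the standard one. Compute a $(1+\eps)$-approximate simplification of every input, by \cite{BJWYZ08} for $d_{dF}$ and by binary search with \cite{GHMS93} for $d_F$. Try all choices of $k$ of them. If $y$ is the member of an optimal cluster closest to its center $c$, then the simplification of $y$ is within distance $(3+\eps)\dist(x,c)$ of each member $x$.

For hardness, we may assume $k=1$, since further centers can be used up by very distant one-vertex inputs. Let $D$ be a large constant and $\eta=1/(4(D+1)^2)$. Take a graph from the hypothesis, with $\delta N\ge2$. A \emph{star} is the set of $D$ independent random neighbors of a random vertex. Fix a set $X$ of size $\delta N$, and let $p(v)$ be the fraction of the neighbors of $v$ that lie in $X$. Then $\mathbb E_v\,p(v)=\delta$, and a star meets $X$ with probability
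\[
\varphi(X)=\mathbb E_v\bigl[1-(1-p(v))^D\bigr].
\]
For the set of the Yes case, $\varphi(X)\le\delta+D\eta\delta\le2\delta$.

In the No case, the set $Y=X\cup\{v:p(v)>1/D\}$ has size at most $(D+1)\delta N$. A random subset of $Y$ of size $\delta N$ contains a given pair with probability at least $1/(2(D+1)^2)$. Hence $\mu(Y,Y)\le2(D+1)^2\eta\delta=\delta/2$. For $v\notin Y$ we have $1-(1-p(v))^D\ge Dp(v)/2$. So every $X$ of size $\delta N$ satisfies
\[
\varphi(X)\ge\tfrac D2\bigl(\delta-\mu(Y,X)\bigr)\ge D\delta/4.
\]
In particular $\delta\le4/D$, since No instances exist.

Use the vertices as sites, with budget $s=N-\delta N$, and put $t=\lceil1/(\delta\sqrt D)\rceil$. For each of the polynomially many equally likely outcomes of drawing $t$ independent stars, create the input $x(A,[N])$, where $A$ is their union.

In the Yes case, the complement $R$ of $X$ contains all but a $2\delta t$ fraction of the demands. By Lemma \ref{lem:zigzag}(a), $c_R$ is within distance $3$ of every input. So its cost is at most $(1+4\delta t)n\le(1+4/\sqrt D+16/D)n$. In the No case, every $R(c)$ avoids a set of $\delta N$ vertices, and so it contains at most a fraction $(1-D\delta/4)^t\le e^{-\sqrt D/4}$ of the demands. The cost is at least $(3-2e^{-\sqrt D/4})n$. The ratio of the two bounds tends to $3$ as $D$ grows.
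\end{proof}

\section{Conclusions}

With many centers of constant complexity, the two Fr\'echet distances behave differently. The discrete one admits an approximation scheme, while the continuous one reaches the threshold $1+2/e$ of general metrics. Dimension reduction is possible only for the discrete distance. There it works in every ambient dimension, and its optimal size is doubly exponential in $d\ell$.

It remains open which $\ell<8$ admit an approximation scheme under $d_F$. We also do not know the best factor when both $k$ and $\ell$ are part of the input, or whether Theorem \ref{thm:sse} holds without SSEH.

\end{document}
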